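# Surface spline approximation on SO(3): a short proof by homogeneous extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hangelbroek and Schmid proved that surface splines of order $m$ on $SO(3)$ approximate with order $2m$ in every $L_p$, $1\le p\le\infty$. We give a short proof using only Euclidean calculus. In quaternion coordinates their kernel is the function $|v|^{2m-3}$ on $\mathbb R^3$ composed with an orthogonal projection. Its Green's identity then follows from $\nabla^2|v|^{-1}=-4\pi\delta$, and its localization follows from one Taylor expansion. The proof needs only half the polynomial precision assumed originally, and we show that this is optimal.

## 1. The theorem

Let $\mu$ be normalized Haar measure on $SO(3)$, and let $d(x,y)\in[0,\pi]$ be the rotation angle of $y^{-1}x$. Let $\Delta$ be the Laplace–Beltrami operator, with eigenvalues $\ell(\ell+1)$. Let $\Pi_L$ be the sum of its eigenspaces with $\ell\le L$. Fix an integer $m\ge2$ and put

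$$
k(x,y)=\sin^{2m-3}\frac{d(x,y)}2,\qquad
\mathcal L=\frac{\pi(-4)^{m-1}}{(2m-2)!}\prod_{j=0}^{m-1}\Big(\Delta-j^2+\frac14\Big).
$$

We write $W_p^{2m}$ for the Sobolev space if $p<\infty$, and for $C^{2m}$ if $p=\infty$. Unless stated otherwise, constants $C$ depend only on $m$ and on the charts used to define these norms.

Let $\Xi\subset SO(3)$ be finite. A measurable function $a:\Xi\times SO(3)\to\mathbb R$ is a *coefficient kernel* with *radius* $\rho>0$, *precision* $L$ and *stability constant* $K\ge1$ if, for every $\alpha$,

- $a(\xi,\alpha)=0$ whenever $d(\xi,\alpha)>\rho$;
- $\sum_\xi a(\xi,\alpha)q(\xi)=q(\alpha)$ for all $q\in\Pi_L$;
- $\sum_\xi|a(\xi,\alpha)|\le K$.

The associated approximant is

$$
Tf=\sum_{\xi\in\Xi}A_\xi\,k(\cdot,\xi),\qquad A_\xi=\int a(\xi,\alpha)\,\mathcal Lf(\alpha)\,d\mu(\alpha).
$$

**Theorem 1.** *Suppose that $L\ge m$. For $1\le p\le\infty$ and $f\in W_p^{2m}$,*

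$$
\|f-Tf\|_p\le CK\rho^{2m}\|\mathcal Lf\|_p\le C'K\rho^{2m}\|f\|_{W_p^{2m}}.
$$

### Previous results

Under the stronger hypothesis $L\ge2m$, this is the main theorem of Hangelbroek and Schmid [7, Theorem 9]. Their scheme follows DeVore and Ron [1] and the spherical version in [3]. Nearly all the work in [7] goes into two facts.

1. **$k$ is the Green's function of $\mathcal L$** [7, Lemmas 2 and 3]. They compute every character coefficient of $k$ by trigonometric and finite-difference identities, factor the result, and expand in Wigner functions.
2. **$k(\cdot,\alpha)$ is well approximated by its nearby translates** [7, Lemmas 7 and 8]. They rewrite a one-variable Taylor polynomial in Chebyshev polynomials, apply the addition formula, and estimate the remainder on dyadic annuli.

Interpolation with these kernels is studied in [4], which builds on [7]. Rates in $L_p$ for other approximants are obtained in [10, 11] from localized spectral kernels and Marcinkiewicz–Zygmund inequalities. The recent paper [6] treats the DeVore–Ron scheme for Euclidean kernels restricted to embedded manifolds, using Littlewood–Paley theory and Besov spaces of negative order. These results are more general and use more machinery. I know of no earlier proof of the theorem that is simpler than the one in [7].

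### What is new

The main contribution is the proof in Section 3. It obtains both facts by extending $k$ homogeneously to $\mathbb R^4$, with degree $2m-3$ for the first and degree $2m$ for the second. It uses no Fourier coefficients, series expansions, special functions, addition formula or dyadic decomposition. The concluding Schur test is the same as in [7]. No result of [7] is assumed.

The proof also weakens the hypothesis $L\ge2m$ to $L\ge m$.

Sections 4 and 5 are not needed for Theorem 1. Section 4 recovers the remaining error estimates of [7]. It constructs coefficient kernels of radius $100Lh$, where $h$ is the fill distance of $\Xi$, in place of the radius $CL^2h$ of [7, Lemma 6]. Section 5 shows that Theorem 1 fails for $L=m-1$.

## 2. Quaternion coordinates

Unit quaternions identify $SO(3)$ with $S^3/\{\pm1\}$, so functions on $SO(3)$ are even functions on $S^3\subset\mathbb R^4$. (See [2] for this viewpoint in scattered data approximation.) We use the following standard dictionary.

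- The distance is $d(x,y)=2\arccos|x\cdot y|$, and accordingly $\Delta=-\frac14\Delta_{S^3}$.
- The measure $\mu$ is surface measure divided by $2\pi^2$. For fixed $x$, the angle $\theta=d(x,\cdot)/2\in[0,\pi/2]$ has density $\frac4\pi\sin^2\theta$.
- The space $\Pi_L$ is spanned by the spherical harmonics of degrees $0,2,\dots,2L$. Equivalently, it consists of the restrictions to $S^3$ of the homogeneous polynomials of degree $2L$ [15, Ch. IV, §2].

For $x\in S^3$, let $P_x$ be the orthogonal projection of $\mathbb R^4$ onto $x^\perp\cong\mathbb R^3$. For $y\in S^3$ we have

$$
\sigma(x,y):=\sin\frac{d(x,y)}2=|P_xy|,\qquad\text{so}\qquad k(x,y)=|P_xy|^{2m-3}. \tag{1}
$$

## 3. Proof of Theorem 1

**Lemma 2.** *If $f\in W_1^{2m}$, then $f=\int k(\cdot,\alpha)\,\mathcal Lf(\alpha)\,d\mu(\alpha)$.*

*Proof.* Since $k$ is bounded and smooth functions are dense in $W_1^{2m}$, we may assume that $f$ is smooth. Fix $x\in S^3$ and let $u=k(x,\cdot)$. In polar coordinates $y=r\omega$, formula (1) gives

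$$
r^{2m-3}u(\omega)=|P_xy|^{2m-3}.
$$

We apply the Euclidean Laplacian $\nabla^2$ to both sides $m$ times, in the sense of distributions on $\mathbb R^4\setminus\{0\}$.

On the left, $\nabla^2=\partial_r^2+3r^{-1}\partial_r-4r^{-2}\Delta$. Hence

$$
\nabla^2(r^{2j-1}g)=-4r^{2j-3}\Big(\Delta-j^2+\frac14\Big)g
$$

for every smooth $g$ on $S^3$, and by continuity for every distribution $g$. Taking $j=m-1,\dots,0$ in turn, we obtain $-\frac4\pi(2m-2)!\,r^{-3}\mathcal Lu$.

The right side depends only on $v=P_xy\in\mathbb R^3$. In $\mathbb R^3$ we have $\nabla^2|v|^n=n(n+1)|v|^{n-2}$ for $n\ge1$, and $\nabla^2|v|^{-1}=-4\pi\delta$. So we obtain $-4\pi(2m-2)!\,\delta_{\mathbb Rx}$, where $\delta_{\mathbb Rx}$ is length measure on the line $\mathbb Rx$.

Therefore $r^{-3}\mathcal Lu=\pi^2\delta_{\mathbb Rx}$. Test this identity against $\phi(r)f(\omega)$, where $\phi\in C_c^\infty(0,\infty)$ has integral $1$. Since $dy=2\pi^2r^3\,dr\,d\mu$ and $\mathcal L$ is symmetric,

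$$
2\pi^2\int u\,\mathcal Lf\,d\mu=\pi^2\big(f(x)+f(-x)\big)=2\pi^2f(x).\qquad\square
$$

**Lemma 3.** *For all $x,\alpha\in SO(3)$ and $\rho>0$ there is $q\in\Pi_m$ such that*

$$
|k(x,y)-q(y)|\le\frac{C\rho^{2m+1}}{(\rho+\sigma(x,\alpha))^4}\qquad\text{whenever }d(y,\alpha)\le\rho.
$$

*Proof.* Write $\sigma=\sigma(x,\alpha)$. Every such $y$ is represented by a unit vector in the ball $B=\{y\in\mathbb R^4:|y-\alpha|\le\rho/2\}$. On $B$, the quantity $|P_xy|$ differs from $\sigma$ by at most $\rho/2$.

If $\sigma\le\rho$, then $k(x,y)\le(2\rho)^{2m-3}$, and $q=0$ works.

Suppose that $\sigma>\rho$. Then $\rho<1$, and $\sigma/2\le|P_xy|\le|y|\le2$ on $B$. The function

$$
F(y)=|y|^3\,|P_xy|^{2m-3}
$$

is smooth near $B$, equals $k(x,\cdot)$ on $S^3$, and is homogeneous of degree $2m$. Let $q$ be its Taylor polynomial of degree $2m$ at $\alpha$.

To see that $q\in\Pi_m$, let $E=y\cdot\nabla-2m$. This operator multiplies a homogeneous function of degree $j$ by $j-2m$. So $EF=0$, and $Eq$ is a polynomial of degree less than $2m$. But $Eq=E(q-F)=O(|y-\alpha|^{2m})$ as $y\to\alpha$, which forces $Eq=0$. Thus $q$ is homogeneous of degree $2m$.

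The $j$th derivatives of a power $|v|^b$ are $O(|v|^{b-j})$, by homogeneity. The product rule therefore gives, on $B$,

$$
\|D^{2m+1}F(y)\|\le C\sum_{j=0}^{2m+1}|y|^{3-j}|P_xy|^{j-4}\le C|y|^3|P_xy|^{-4}\le C\sigma^{-4}.
$$

By Taylor's theorem, $|F-q|\le C\rho^{2m+1}\sigma^{-4}$ on $B$. Since $\rho+\sigma\le2\sigma$, the lemma follows. $\square$

*Proof of Theorem 1.* By Lemma 2,

$$
(f-Tf)(x)=\int\varepsilon(x,\alpha)\,\mathcal Lf(\alpha)\,d\mu(\alpha),\qquad
\varepsilon(x,\alpha)=k(x,\alpha)-\sum_\xi a(\xi,\alpha)k(x,\xi). \tag{2}
$$

Since $L\ge m$, subtracting an element of $\Pi_m$ from $k(x,\cdot)$ does not change $\varepsilon(x,\alpha)$. Lemma 3 thus gives

$$
|\varepsilon(x,\alpha)|\le C(1+K)\,\rho^{2m+1}(\rho+\sigma(x,\alpha))^{-4}.
$$

The integral of $(\rho+\sigma(x,\alpha))^{-4}$ in either variable is

$$
\frac4\pi\int_0^{\pi/2}\frac{\sin^2\theta\,d\theta}{(\rho+\sin\theta)^4}
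\le\frac4\pi\int_0^\infty\frac{d\theta}{(\rho+2\theta/\pi)^2}=\frac2\rho.
$$

So $|\varepsilon|$ has integral at most $CK\rho^{2m}$ in each variable. By Schur's test, the integral operator in (2) has norm at most $CK\rho^{2m}$ on every $L_p$, $1\le p\le\infty$.

Finally, $\|\mathcal Lf\|_p\le C\|f\|_{W_p^{2m}}$, because $\mathcal L$ is a differential operator of order $2m$ with smooth coefficients. $\square$

**Sources of the ideas.** In integral geometry, the operator with kernel $k$ is called a sine transform. Homogeneous extension is a familiar tool for inverting such transforms by polynomials in the Laplacian; see Rubin [14]. The homogeneity of the Taylor polynomial in Lemma 3 is a general fact recorded by Paulusch and Schlütter [13]. Hielscher and Pöschl [8] made the related observation that spherical harmonics of a single parity suffice for local approximation of smooth functions.

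## 4. Scattered centers and lower smoothness

Let $h=\max_y\min_{\xi\in\Xi}d(y,\xi)$ be the fill distance of $\Xi$.

**Proposition 4.** *If $L\ge1$ and $h\le1/(100L)$, there is a coefficient kernel with precision $L$, radius $\rho=100Lh$ and stability constant $2$.*

As in [5, 7], we use the norming set method of Jetter, Stöckler and Ward [9]. Those two papers need a Markov-type inequality and a cone condition. We instead use a weight that keeps the maximum away from the boundary, an idea from the theory of weighted polynomials [12]. Bernstein's inequality then suffices: a trigonometric polynomial $\tau$ of degree at most $N$ satisfies $\|\tau^{(j)}\|_\infty\le N^j\|\tau\|_\infty$.

*Proof.* Fix $\alpha$, and choose orthonormal coordinates in which $\alpha=(1,0)\in\mathbb R\times\mathbb R^3$. Put $n=2L$ and $t=4nh\le0.08$. Let $q\ne0$ be a real homogeneous polynomial of degree $n$. We claim that

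$$
|q(\alpha)|\le2\max\{|q(\xi)|:\xi\in\Xi,\ d(\xi,\alpha)\le\rho\}. \tag{3}
$$

Put $G(y_0,y')=y_0^n\,q(y_0,ty')$. Let $M>0$ be the maximum of $|G|$ on $S^3$, attained at a point $z$ with $z_0>0$. On each great circle, $G$ is a trigonometric polynomial of degree at most $2n$.

Let $\theta$ be the angle between $z$ and the equator $y_0=0$, where $G$ vanishes to order at least $n$. Taylor's theorem along a meridian and Bernstein's inequality give

$$
M\le\frac{(2n\theta)^n}{n!}M\le(2e\theta)^nM.
$$

Hence $\theta>1/6$. So $z$ is a multiple of $(1,v)$ with $|v|=\cot\theta<6$.

Choose $\xi\in\Xi$, represented by a unit vector at angle at most $h/2$ from $(1,tv)$. The arc joining these two directions stays within angle $6t+h/2<\pi/4$ of $\alpha$. In particular, $d(\xi,\alpha)\le12t+h\le\rho$.

Along this arc, the map $y\mapsto y'/y_0$ stretches lengths by at most $y_0^{-2}\le2$. So $\xi$ is a multiple of $(1,tw)$ with $|w-v|\le h/t=1/(4n)$. The unit vector $\zeta$ in the direction $(1,w)$ is then within angle $1/(4n)$ of $z$. By Bernstein's inequality,

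$$
\frac M2\le|G(\zeta)|=\frac{(1+t^2|w|^2)^{n/2}}{(1+|w|^2)^n}\,|q(\xi)|\le|q(\xi)|.
$$

Since $|q(\alpha)|=|G(\alpha)|\le M$, this proves (3).

By (3), $q(\alpha)$ is a linear functional of the values $(q(\xi))_{d(\xi,\alpha)\le\rho}$, with norm at most $2$ for the maximum norm. The Hahn–Banach theorem gives weights $b\in\mathbb R^\Xi$ satisfying the three required conditions at $\alpha$.

It remains to choose the weights measurably. The admissible pairs $(\alpha,b)$ form a compact set with nonempty convex fibres $Z_\alpha$. Let $a(\cdot,\alpha)$ be the point of $Z_\alpha$ of least Euclidean norm. For closed $V\subset\mathbb R^\Xi$, the function $N_V(\alpha)=\inf\{|b|:b\in Z_\alpha\cap V\}$ is lower semicontinuous by compactness. Hence $\{\alpha:a(\cdot,\alpha)\in V\}=\{N_V=N_{\mathbb R^\Xi}\}$ is a Borel set. $\square$

As in [7], define the Besov norm for $0<s\le2m$ by

$$
\|f\|_{B^s_{p,\infty}}=\sup_{t>0}\,t^{-s}\inf_{g\in W_p^{2m}}\big(\|f-g\|_p+t^{2m}\|g\|_{W_p^{2m}}\big),
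$$

with $f$ continuous if $p=\infty$. The next statement contains [7, Theorem 12 and Corollaries 10 and 13]. Its deduction from Theorem 1 is the standard one used there.

**Corollary 5.** *Let $1\le p\le\infty$, $0<s<2m$ and $L\ge m$.*

*(a) Given a coefficient kernel as in Theorem 1, every $f\in B^s_{p,\infty}$ has an approximant $S=\sum_\xi A_\xi k(\cdot,\xi)$ with $\|f-S\|_p\le CK\rho^s\|f\|_{B^s_{p,\infty}}$.*

*(b) If $h\le1/(100L)$, the coefficient kernel of Proposition 4 gives, for $f\in W_p^{2m}$,*

$$
\|f-Tf\|_p\le C(Lh)^{2m}\|f\|_{W_p^{2m}},\qquad\sum_\xi|A_\xi|\le2\|\mathcal Lf\|_1.
$$

*(c) If $h\le1/(100L)$, every $f\in B^s_{p,\infty}$ has an approximant $S=\sum_\xi A_\xi k(\cdot,\xi)$ with*

$$
\|f-S\|_p\le C_{m,s,L}\,h^s\|f\|_{B^s_{p,\infty}},\qquad\sum_\xi|A_\xi|\le2h^{s-2m}\|f\|_{B^s_{p,\infty}}.
$$

*Proof.* By definition, the coefficients of $Tf$ satisfy $\sum_\xi|A_\xi|\le K\|\mathcal Lf\|_1$. With Theorem 1 and Proposition 4, this gives (b).

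For $f\in B^s_{p,\infty}$ and $t>0$, choose $g$ with $\|f-g\|_p+t^{2m}\|g\|_{W_p^{2m}}\le2t^s\|f\|_{B^s_{p,\infty}}$. Then $S=Tg$ satisfies

$$
\|f-S\|_p\le\big(2t^s+CK\rho^{2m}t^{s-2m}\big)\|f\|_{B^s_{p,\infty}},\qquad
\sum_\xi|A_\xi|\le CKt^{s-2m}\|f\|_{B^s_{p,\infty}}.
$$

For (a), take $t=\rho$. For (c), use Proposition 4 and take $t=ch$, with $c$ so large that $Cc^{s-2m}\le1$. $\square$

## 5. The precision $m$ is optimal

**Proposition 6.** *There are a smooth function $f$, a constant $c>0$, and coefficient kernels with precision $m-1$, stability constant $2+4^m$ and arbitrarily small radius $\rho$, such that $\|f-Tf\|_p\ge c\rho^{2m-1}$ for all $1\le p\le\infty$.*

*Proof.* Take $\Xi$ with small fill distance $h$, and let $a_0$ be given by Proposition 4 with $L=m$. Write

$$
R(X)=\prod_{|j|<m}(X-e^{ijh})=\sum_{\nu=0}^{2m-1}c_\nu X^\nu.
$$

The $c_\nu$ are real, and $\sum|c_\nu|\le2^{2m-1}$. Identify $\mathbb R^4$ with $\mathbb C^2$, with coordinates $(z,w)$, and set

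$$
a(\xi,\alpha)=a_0(\xi,\alpha)-\sum_\nu c_\nu\,a_0(\xi,e^{i\nu h/2}\alpha).
$$

This kernel has radius $\rho=102mh$ and stability constant $2+4^m$. With $Uq(\alpha)=q(e^{ih/2}\alpha)$, we have

$$
q(\alpha)-\sum_\xi a(\xi,\alpha)q(\xi)=R(U)q(\alpha)\qquad(q\in\Pi_m). \tag{4}
$$

Each monomial of degree $2m-2$ in $z,\bar z,w,\bar w$ is an eigenfunction of $U$ with eigenvalue $e^{ijh}$ for some $|j|<m$. So $R(U)$ annihilates $\Pi_{m-1}$, and $a$ has precision $m-1$.

The spherical harmonic $u=z^{2m}\in\Pi_m$ satisfies $|u|\le1$, $Uu=e^{imh}u$, and $\mathcal Lu=\lambda u$ for a real $\lambda\ne0$. By Lemma 2, $\int k(x,\cdot)u(x)\,d\mu(x)=u/\lambda$. Take $f=\bar u$. Identity (2) does not depend on the precision, and together with (4) it gives

$$
\|f-Tf\|_p\ge\Big|\int(f-Tf)\,u\,d\mu\Big|=|R(e^{imh})|\,\|u\|_2^2.
$$

As $h\to0$, we have $|R(e^{imh})|\sim(2m-1)!\,h^{2m-1}$. $\square$
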